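# The invariant local trace formula for covering groups, by wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the invariant local trace formula for finite central coverings of connected reductive groups over local fields of characteristic zero, for all Harish-Chandra Schwartz functions. It starts from Harish-Chandra's Plancherel theory and treats archimedean and non-archimedean fields together. It uses no truncated inner product formula, no Langlands–Arthur normalizing factors, no invariant Paley–Wiener theorem and no regularity theorem for characters.

MSC: 11F72, 11F70.

**Contents.** 1. Introduction. 2. The Plancherel formula. 3. Weighted characters. 4. The local trace formula. 5. The invariant local trace formula.

## 1. Introduction

Let $\mathbf G$ be a connected reductive group over a local field $F$ of characteristic zero, and let $G\to\mathbf G(F)$ be a finite central covering. The main result of W.-W. Li's article [Li, §5.8] extends to $G$ the invariant local trace formula of Arthur [Ar91, Ar93, Ar94]:

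$$I_{\rm disc}(f)=\sum_{M\in\mathcal L(M_0)}\frac{|W_0^M|}{|W_0^G|}(-1)^{\dim\mathfrak a_M^G}\int_{\Gamma_{\rm ell}(M)}I_M(\gamma,f)\,d\gamma .$$

Here

- $f$ is a Harish-Chandra Schwartz function on $G\times G$;
- $I_{\rm disc}$ is the combination of tempered characters given by (2.5);
- $I_M(\gamma,\cdot)$ is a weighted orbital integral, corrected by canonically normalized weighted characters.

The result includes the assertion that $I_M(\gamma,f)$ is well defined and depends only on the tempered characters of $f$. Theorem 5.2.1 proves all of this.

Li's proof follows Arthur's. It truncates a kernel sharply, establishes an asymptotic formula for truncated inner products of coefficients, and analyses the resulting oscillatory integrals. Over $p$-adic fields, lattice corrections must then be removed from both sides. To reach the invariant form, Li constructs normalizing factors, proves an invariant Paley–Wiener theorem, and proves the local integrability of characters. Waldspurger's twisted formula [Wa12] has different combinatorics, but also uses sharp truncation and a Paley–Wiener theorem. Sakellaridis [Sa] gives an alternative to truncation in the global setting, in rank one.

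Three devices replace these steps.

- **A smooth cutoff**, constant in the normal direction near every wall. Lattice sums become integrals, and one lemma produces the weights on both sides.
- **Wave packets.** Parseval's identity writes the kernel as an integral of products of wave packets centred at points $X$. On such a packet the cutoff acts as its Taylor polynomial at $X$. Only untruncated inner products remain.
- **A partial trace.** It lifts the weighted character map to a map between Schwartz spaces, so there is no need to characterize functions on the tempered dual.

Like the earlier proofs, ours takes the following as known. Both are stated in §2.

- Classical estimates on the linear group $\mathbf G(F)$.
- Harish-Chandra's Plancherel theory: intertwining operators, constant terms and the Fourier isomorphism.

Real coverings lie in Harish-Chandra's class, so [HC, Ar75] apply to them. For $p$-adic fields the proofs are those of [Wa03]. They carry over because unipotent radicals lift canonically, and a finite-index subgroup of the split centre of each Levi subgroup has central inverse image. This transfer is recorded in [Li, §2], and parts of it are treated in detail in [BJ, KS, He]. We do not reprove it. No result of [Li, §§3–5] is used.

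The kernel, and the idea of Lemma 4.2.1, come from [Ar91]. Lemma 5.1.1 is a case of Arthur's descent formula [Ar88, §7], proved here by a displacement argument as in [FS]. Deducing the support property from the trace formula is also due to Arthur [Ar93]. The normalization in §2.3 is that of scattering theory (compare [SV]), and Lemma 4.1.2 is a form of the localization formula for piecewise polynomials [Br]. Computing a trace with wave packets is standard in semiclassical analysis. I know of no earlier use of it, or of the partial trace, in a proof of the local trace formula.

**Organization.** Section 2 states the inputs. Section 3 constructs the lifts. Section 4 proves the non-invariant formula, the main step being Proposition 4.3.3. Section 5 makes the formula invariant by a formal induction.

**General notation.** The case $F=\mathbb C$ is reduced to $\mathbb R$ by restriction of scalars. The kernel of the covering may be any finite abelian group, of exponent $m$, so that $G\times G$ is again a covering. The letters $M,P,K,T$ denote inverse images in $G$. The symbols $\mathcal L(M)$, $\mathcal P(M)$, $\mathfrak a_M$, $\mathfrak a_P^+$, $\Delta_P$, $H_P$ and $W(M)$ are Arthur's. We fix a $W_0^G$-invariant Euclidean norm on $\mathfrak a_0$, and write $X=X_L+X^L$ according to $\mathfrak a_0=\mathfrak a_L\oplus\mathfrak a_0^L$. Put

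$$n_M^G=|W_0^M|/|W_0^G|,\qquad e_M^G=(-1)^{\dim\mathfrak a_M^G}\,n_M^G .$$

## 2. The Plancherel formula

### 2.1. Basic definitions

Fix a minimal parabolic subgroup $P_0=M_0U_0$, with modulus $\delta_0$, and a special maximal compact subgroup $K$ in good position. Let $A_M$ be the inverse image of $\mathbf A_M(F)^m$, which is central in $M$. The group $W(M)$ is the disjoint union, over $L\in\mathcal L(M)$, of the sets $W^L(M)_{\rm reg}$ of elements with fixed space $\mathfrak a_L$.

Choose measures on the $\mathfrak a_M$, compatibly with $W_0^G$, and dual measures on the $i\mathfrak a_M^*$. Let $S$ be $A_M$ or an elliptic maximal torus of $M$. Normalize its measure by

$$\int_S\varphi(H_M(s)/t)\,ds\sim\int_{\mathfrak a_M}\varphi(X/t)\,dX\qquad(t\to\infty).$$

This absorbs the indices $\iota_M$ of [Li]. Unipotent radicals carry products of measures on root groups. For $P=MU$ we normalize the measure $dy$ on $M$, and a Haar measure $d_Pk$ on $K$, by

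$$dx=dy\,du\,d\bar u\quad(x=yu\bar u),\qquad dx=dy\,du\,d_Pk\quad(x=yuk).$$

Induced representations $I_P(\sigma)$ are realized in functions on $K$, and paired by $d_Pk$.

Put $\int_{\Gamma_{\rm ell}(M)}=\sum_T|N_M(T)/T|^{-1}\int_T$, the sum being over classes of elliptic maximal tori of $M$. Weyl's formula is

$$\int_Gh=\sum_Mn_M^G\int_{\Gamma_{\rm ell}(M)}|D(\gamma)|\int_{A_M\backslash G}h(x^{-1}\gamma x)\,dx\,d\gamma .$$

Let $H^+:G=KM_0^+K\to\overline{\mathfrak a_0^+}$ be the Cartan projection, and put $\ell(x)=1+|H^+(x)|$. The following facts concern only $\mathbf G(F)$. See [Ar91, §§1, 4], [HC66], [Wa03, II] and [Cl].

**(E1)** The Haar density on $M_0^+$ is $O(\delta_0)$, and $\Xi\ll\delta_0^{-1/2}\ell^{d_0}$ there, for some $d_0$. Also $|H^+(x'xx'')-H^+(x)|\ll|H^+(x')|+|H^+(x'')|$.

**(E2)** For $k\in K$, the vector $H_P(kx)$ lies in the convex hull of $W_0^GH^+(x)$.

**(E3)** For $G$-regular $\gamma$ in an elliptic maximal torus of $M$, and $C$ large,

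$$\inf_{a\in A_M}\ell(ax)\ll\ell(x^{-1}\gamma x)\bigl(1+\bigl|\log|D(\gamma)|\bigr|\bigr),\qquad |D(\gamma)|^{1/2}\int_{A_M\backslash G}(\Xi\ell^{-C})(x^{-1}\gamma x)\,dx\ll1 .$$

Put $s(x_1,x_2)=\inf_{a_i\in A_M}(\ell(a_1x_1)+\ell(a_2x_2))$. We have $\ell(\gamma)\ll\ell(x^{-1}\gamma x)$, and any power of $\log|D|$ is integrable on a torus against a large power of $\ell^{-1}$. Hence, for every $C$,

$$\int_{\Gamma_{\rm ell}(M)}|D(\gamma)|\iint_{(A_M\backslash G)^2}|f(x_1^{-1}\gamma x_1,x_2^{-1}\gamma x_2)|\,s(x_1,x_2)^C\,dx_1\,dx_2\,d\gamma \tag{2.1}$$

is a continuous seminorm on the Schwartz space $\mathcal C(G\times G)$.

### 2.2. Intertwining operators

Let $\Pi_2(M)$ be the set of discrete series of $M$, with the measure coming locally from the twists $\sigma_\lambda$, $\lambda\in i\mathfrak a_M^*$. Formal degrees $d(\sigma)$ refer to $M/A_M$.

**(P1)** ([HC, III], [Wa03, IV–V].) The standard intertwining operators $J_{P'|P}(\sigma_\lambda)$ are meromorphic. They are compatible with transport of structure and induction in stages. On $\Pi_2(M)$, the adjoint and the transpose of $J_{P'|P}(\sigma)$ are $J_{P|P'}(\sigma)$ and $J_{P|P'}(\sigma^\vee)$. One has

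$$J_{P''|P'}J_{P'|P}=J_{P''|P}\prod\mu_\alpha^{-1},$$

the product being over the walls separating $P'$ from both $P$ and $P''$. The function $\mu_\alpha(\sigma_\lambda)$ depends only on $\lambda(\alpha^\vee)$. On the imaginary axis it is analytic and nonnegative, and its zeros are double.

On each orbit $\{\sigma_\lambda\}$ choose a real analytic square root $\kappa_\alpha$ of $\mu_\alpha$, one for each wall. Put $\kappa=\prod\kappa_\alpha$, $\mu=\kappa^2$, and

$$N_{P'|P}=J_{P'|P}\prod_{\alpha\text{ separating }P,P'}\kappa_\alpha .$$

By (P1), these operators are unitary and $N_{P''|P'}N_{P'|P}=N_{P''|P}$. They are analytic on the whole orbit. Indeed, for adjacent $P,P'$ and on each $K$-type, $N_{P'|P}$ is a meromorphic function of one variable which is bounded on the imaginary axis.

**(P2)** ([Ar75], [Wa03, VI–VIII].) The map $f\mapsto(I_P(\sigma,f))_{P,\sigma}$ is a topological isomorphism from $\mathcal C(G)$ onto the space of families of operators which are

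- smooth in $\sigma$;
- compatible with transport of structure and with the $N_{P'|P}$;
- rapidly decreasing.

For $p$-adic $F$, the last condition means compactly supported and bi-invariant under an open subgroup. For $F=\mathbb R$, it means that the block of any derivative between $K$-types $\delta,\delta'$ is $O((1+|\sigma|+|\delta|+|\delta'|)^{-\infty})$. Here the bars denote norms of infinitesimal characters. The inverse map is given by

$$f(x)=\sum_Mn_M^G\int_{\Pi_2(M)}d(\sigma)\mu(\sigma)\operatorname{tr}\bigl(I_P(\sigma,f)I_P(\sigma,x^{-1})\bigr)\,d\sigma. \tag{2.2}$$

Every irreducible tempered representation is a summand of some $I_P(\sigma)$.

### 2.3. Coefficients of induced representations

Consider the unitary representation of $G\times G$

$$V_P(\sigma)=I_{\bar P}(\sigma^\vee)\boxtimes I_P(\sigma)\subset\operatorname{Hom}(I_{\bar P}(\sigma),I_P(\sigma)).$$

The maps

$$S_{P'|P}A=J_{P'|P}\,A\,J_{\bar P'|\bar P}^{-1}=N_{P'|P}\,A\,N_{\bar P'|\bar P}^{-1}$$

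are canonical, unitary, analytic and transitive. We use them to identify the $V_P(\sigma)$ with one space $V(\sigma)$, and write $A_P$ for the realization of $A\in V(\sigma)$ in $V_P(\sigma)$. Define

$$\beta_P(A)=A_PJ_{P|\bar P}^{-1}=\kappa(\sigma)A_PN_{P|\bar P}^{-1},\qquad E(A)(x)=\operatorname{tr}\bigl(\beta_P(A)I_P(\sigma,x^{-1})\bigr). \tag{2.3}$$

Changing $P$ conjugates $\beta_P(A)$ by $N_{P'|P}$, so $E(A)$ does not depend on $P$. An element $w\in W_0^G$ gives a unitary map $V(\sigma)\to V(w\sigma)$ preserving $E$. This map is canonical, since scalar ambiguities cancel between the two factors. In particular the stabilizer $W_\sigma\subset W(M)$ acts on $V(\sigma)$.

If $P\subset Q=LU$, then $V_P(\sigma)$ is induced from the representation $V^L_{P\cap L}(\sigma)$ along $\bar Q\times Q$. Evaluation at $(1,1)$ gives an element $A|_Q\in V^L(\sigma)$, independent of $P\subset Q$.

**(P3)** ([HC, II–III], [Wa03, V.1, VI.2]; see also [Ar91, §7].) Let $Q=LU\supset P_0$ and $c>0$. Let $\sigma$ vary in a compact set, and $A$ in a bounded set with finitely many $K\times K$-types. There is $c'>0$ such that, uniformly,

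$$E(A)(y)=\delta_Q(y)^{-1/2}\sum_{\substack{w\in W_0^L\backslash W_0^G\\ wM\subset L}}E^L\bigl((wA)|_Q\bigr)(y)+O\bigl(\delta_0(y)^{-1/2}e^{-c'|H|}\bigr) \tag{2.4}$$

whenever $y\in M_0^+$, $H=H^+(y)$, and $\alpha(H)\ge c|H|$ for all roots $\alpha$ in $U$.

This is the usual theorem on weak constant terms. In its usual form, for $P\subset Q$ and $P^\diamond=(P\cap L)\bar U$, the term $w=1$ for an endomorphism $B$ is the coefficient of $BJ_{P|P^\diamond}$ evaluated at $(1,1)$. For $B=\beta_P(A)$ this operator is $A_PJ_{P^\diamond|\bar P}^{-1}$, whose value at $(1,1)$ is $\beta^L_{P\cap L}(A|_Q)$. The other terms follow from $E(wA)=E(A)$.

### 2.4. The discrete part

For $w\in W_\sigma$, let $R_P(w,\sigma)$ be transport of structure by $w$ followed by $N_{P|wP}$. It is an automorphism of $I_P(\sigma)$, defined up to a scalar, and every choice of normalizing factors gives the same operator up to a scalar. Let $\epsilon_\sigma(w)=(-1)^j$, where $j$ is the number of reduced roots $\alpha>0$ with $\mu_\alpha(\sigma)=0$ and $w\alpha<0$. With $\check f(x)=f(x^{-1})$, define

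$$\begin{aligned}I_{\rm disc}(f_1\otimes f_2)=\sum_M n_M^G&\sum_{w\in W^G(M)_{\rm reg}}|\det(1-w|\mathfrak a_M^G)|^{-1}\int_{\Pi_2(M)^w}\epsilon_\sigma(w)\\&\times\operatorname{tr}\bigl(R_P(w,\sigma)^{-1}I_P(\sigma,\check f_1)\bigr)\operatorname{tr}\bigl(R_P(w,\sigma)I_P(\sigma,f_2)\bigr)\,d\sigma .\end{aligned}\tag{2.5}$$

The measure on the fixed set $\Pi_2(M)^w$ comes from $i\mathfrak a_G^*$.

**Remark 2.4.1.** In [Ar93, Li] this is written $\int i(\tau)\Theta(\tau^\vee,f_1)\Theta(\tau,f_2)\,d\tau$, with $\tau=(M,\sigma,r)$. That is a regrouping of (2.5). The orbit of $(M,\sigma)$ has weight $|W_\sigma|^{-1}=|W_\sigma^0|^{-1}|R_\sigma|^{-1}$, where $W_\sigma^0$ is the subgroup acting by scalars and $R_\sigma$ is the quotient. The first factor, with the sum over a coset of $W_\sigma^0$, is $i(\tau)$. The average over $R_\sigma$, written as a sum over conjugacy classes, is $d\tau$.

**Lemma 2.4.2.** *The integrand in (2.5) equals $\operatorname{tr}(w\,V(\sigma,f_1\otimes f_2))$.*

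*Proof.* For $A\in V(\sigma_\lambda)$, the operator $\beta_P(wA)$ is the conjugate of $\beta_P(A)$ by $N_{P|wP}\circ w$. Since $\mu$ is invariant, $\kappa(\sigma_{w\lambda})=\pm\kappa(\sigma_\lambda)$ with a constant sign. The lowest Taylor term of $\kappa(\sigma_\lambda)$ is a multiple of $\prod\lambda(\alpha^\vee)$, over the reduced $\alpha>0$ with $\mu_\alpha(\sigma)=0$. So the sign is $\epsilon_\sigma(w)$.

Divide by $\kappa$ and let $\lambda\to0$. The isomorphism $A\mapsto A_PN_{P|\bar P}^{-1}$ then carries $w$ to $\epsilon_\sigma(w)\operatorname{Ad}R_P(w,\sigma)$. Take traces. ∎

By (P2), $I_{\rm disc}$ extends continuously to $\mathcal C(G\times G)$ through this expression. It depends only on the tempered characters of $f$, because $w$ commutes with $G\times G$.

## 3. Weighted characters

### 3.1. $(G,M)$-families

We recall the definitions of [Ar81, §6]. A $(G,M)$-family consists of smooth functions $c_P$, $P\in\mathcal P(M)$, near $0\in i\mathfrak a_M^*$. For $Q\in\mathcal P(L)$, the restriction $c_Q$ of $c_P$ to $i\mathfrak a_L^*$ must be independent of $P\subset Q$. Put

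$$\theta_P^Q(\Lambda)=\frac{\prod_{\alpha\in\Delta_P^Q}\Lambda(\alpha^\vee)}{\operatorname{vol}(\mathfrak a_M^L/\mathbb Z(\Delta_P^Q)^\vee)}.$$

The function $\sum_{P\subset Q}c_P/\theta_P^Q$ is smooth, and its value at $0$ is denoted $c_M^Q$. It is a fixed combination of derivatives of order $\dim\mathfrak a_M^L$. We omit $Q$ when $Q=G$, and write $c_L$ for the number attached to the $(G,L)$-family $(c_Q)$. Plainly

$$(hc)_M^Q=h(0)\,c_M^Q\quad\text{if $h$ is smooth and independent of $P$.}\tag{3.1}$$

The same holds for operator-valued families, with $h$ on either side.

Let $\pi$ be a summand of a representation of $L$ induced from $\sigma\in\Pi_2(M)$, and let $Q,Q'\in\mathcal P(L)$. Induction in stages defines $N_{Q'|Q}(\pi_\Lambda)$ for $\Lambda\in i\mathfrak a_L^*$. It is $J_{Q'|Q}(\pi_\Lambda)$ times an analytic square root of $\mu_{Q'|Q}=(J_{Q|Q'}J_{Q'|Q})^{-1}$. The $(G,L)$-family

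$$\mathcal N_{Q'}(\Lambda,\pi,Q)=N_{Q'|Q}(\pi)^{-1}N_{Q'|Q}(\pi_\Lambda)$$

is therefore free of choices and compatible with isomorphisms of $\pi$. Define

$$\phi_L(f)(\pi)=\operatorname{tr}\bigl(\mathcal N_L(\pi,Q)I_Q(\pi,f)\bigr),\qquad f\in\mathcal C(G).$$

For $f\in\mathcal C(G\times G)$, define $\phi_L(f)(\pi_1\boxtimes\pi_2)$ in the same way from the family

$$\mathcal N_{\bar Q'}(-\Lambda,\pi_1,Q_1)\otimes\mathcal N_{Q'}(\Lambda,\pi_2,Q_2).\tag{3.2}$$

By transitivity and (3.1), the base points $Q,Q_1,Q_2$ are immaterial. (In [Li] the first factor is written as a contragredient, which accounts for $-\Lambda$.) Convergence of the traces follows from Proposition 3.3.1.

**Lemma 3.1.1.** *These are the canonically normalized weighted characters of [Ar98, Li].*

*Proof.* Those are defined, for $\pi$ generic in its $i\mathfrak a_L^*$-orbit, by the family

$$\mu_{Q'|Q}(\pi)^{-1}\mu_{Q'|Q}(\pi_{\Lambda/2})\,J_{Q'|Q}(\pi)^{-1}J_{Q'|Q}(\pi_\Lambda).$$

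This is $\mathcal N_{Q'}$ times the product, over the $\alpha$ separating $Q$ and $Q'$, of

$$\frac{\kappa_\alpha(\sigma_{\Lambda/2})^2}{\kappa_\alpha(\sigma)\kappa_\alpha(\sigma_\Lambda)}=1+z^2h(z),\qquad z=\Lambda(\alpha^\vee).$$

Inserting one such factor in a family $c$ adds $zc'$ to it. Here $c'_{Q'}=zh(z)c_{Q'}$ if $\alpha$ separates $Q$ and $Q'$, and $c'_{Q'}=0$ otherwise. Now $c'$ is a family, so $(zc')_L=0$ by (3.1). The same argument applies to (3.2). ∎

### 3.2. The archimedean case

**Lemma 3.2.1.** *Let $F=\mathbb R$. On the $K$-type $\delta$, each derivative of $N_{P'|P}(\sigma)$ is bounded by a polynomial in $|\sigma|+|\delta|$.*

*Proof.* We use Harish-Chandra's method of differential equations. By transitivity and induction in stages, assume that $P=MU$ is maximal and $P'=\bar P$. Let $\Delta_P=\{\alpha\}$, choose $H\in\mathfrak a_M^G$ with $\alpha(H)=1$, and put $\rho=\rho_P(H)$. It suffices to consider $\sigma_{z\alpha}$ with $\sigma$ trivial on $\exp\mathfrak a_M$.

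Call a quantity *moderate* if it is bounded by a fixed polynomial in $|\sigma|+|\delta|+|z|$. By Cauchy's inequalities, it is enough to show that $N(z)=\kappa(z)J(z)$ is holomorphic and moderate in a vertical strip independent of $\sigma$ and $\delta$.

For unit vectors $v,v'$ of type $\delta$, put

$$\varphi(s)=e^{s\rho}\langle I_P(\sigma_{z\alpha},\exp sH)v,v'\rangle,\qquad s\ge0.$$

Write this as an integral over $K$, and apply (E2) and the uniform bound [CHH] for coefficients of $\sigma$. This bounds $|\varphi(s)|$ by a moderate multiple of $(1+s)^{d_0}e^{s|\operatorname{Re}z|}$. The bound persists if fixed elements of $U(\mathfrak g)$ are applied to $v$ and $v'$. For $\operatorname{Re}z>0$, Langlands' limit formula [Wal, 5.3.4] gives

$$e^{-sz}\varphi(s)\longrightarrow\langle(J(z)v)(1),v'(1)\rangle\qquad(s\to\infty).$$

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak m$ which is compact modulo $\mathfrak a_M$, and let $\nu\in\mathfrak h_{\mathbb C}^*$ be the infinitesimal character of $\sigma$. Let $H'$ run over the orbit of $H$ under the complex Weyl group, and write $\prod_{H'}(\zeta-H')=\sum Z_j\zeta^j$. The Harish-Chandra isomorphism puts the $Z_j$ in the centre of $U(\mathfrak g)$. Since $H$ is a root of this polynomial,

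$$\sum Z_j(H+\rho)^j\in\bar{\mathfrak u}\,U(\mathfrak g).$$

Apply this to $v$. Moving an element of $\bar{\mathfrak u}$ past $\exp sH$ and onto $v'$ gains a factor $e^{-s}$. Put $b(\zeta)=\prod_{H'\ne H}(\zeta-(\nu+z\alpha)(H'))$. Then, for $|\operatorname{Re}z|\le\frac14$,

$$(\partial_s-z)\,b(\partial_s)\varphi=\eta,\qquad\text{with $e^{s/2}\eta(s)$ moderate, uniformly in $s$.}$$

Integrating, we get for $0<\operatorname{Re}z\le\frac14$

$$b(z)\,\langle(J(z)v)(1),v'(1)\rangle=(b(\partial_s)\varphi)(0)+\int_0^\infty e^{-sz}\eta(s)\,ds .$$

(To identify the limit of $e^{-sz}b(\partial_s)\varphi$, convolve it with a test function.) The right side is holomorphic and moderate for $|\operatorname{Re}z|<\frac14$. Replace $v,v'$ by $kv,kv'$ and integrate over $K$. It follows that $b(z)J(z)$ is holomorphic and moderate there.

Now $b(z)=\prod_{H'\neq H}\bigl((1-\alpha(H'))z-\nu(H')\bigr)$. The numbers $\alpha(H')$ are rational and less than $1$. Since $\sigma$ is a discrete series of a finite covering, the $\nu(H')$ are rational with bounded denominators. So the zeros of $b(z)$ lie in a fixed discrete subgroup of $\mathbb R$. In a fixed narrower strip, $J(z)$ is thus holomorphic for $z\neq0$, and moderate outside a small fixed disc.

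Harish-Chandra's formula [HC, III, §36] writes $\mu(z)$ as a product of three factors:

- a constant;
- the product of the linear forms $(\nu+z\alpha,\alpha')$, over the roots $\alpha'$ of $\mathfrak h$ in $\mathfrak u$;
- either $1$ or $\sin(cz)/(\cos cz-\cos\theta)$.

The constants, including $c$ and $\theta$, range over finite sets. Hence in a fixed strip $\mu$ is holomorphic and moderate, with no zero except possibly a double one at $0$. Therefore $\kappa$ is holomorphic and moderate there. Finally, $N$ is regular at $0$ by §2.2, and the maximum principle bounds it on the disc. ∎

### 3.3. Lifting to Schwartz functions

Write $f_G$ for the function $\pi\mapsto\operatorname{tr}\pi(f)$ on tempered representations, and $f_L$ for its pullback under induction from $L$.

**Proposition 3.3.1.** *There are continuous linear maps $\Phi_L:\mathcal C(G)\to\mathcal C(L)$ and $\Phi_L:\mathcal C(G\times G)\to\mathcal C(L\times L)$ such that $\operatorname{tr}\pi(\Phi_Lf)=\phi_L(f)(\pi)$ for all tempered $\pi$. For $L=G$ they are the identity.*

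*Proof.* Fix $Q\in\mathcal P(L)$, and let $\pi$ be a representation of $L$ induced from a discrete series. Let $\mathrm{ev}_k:I_Q(\pi)\to\pi$ be evaluation at $k\in K$. For a smoothing operator $B$ on $I_Q(\pi)$, define its partial trace

$$\operatorname{tr}_QB=\int_K\mathrm{ev}_k\,B\,\mathrm{ev}_k^*\,d_Qk .$$

This operator on $\pi$ is the integral of the kernel of $B$ over the diagonal, so it has the same trace as $B$. Consider the family

$$\Psi(\pi)=\operatorname{tr}_Q\bigl(\mathcal N_L(\pi,Q)I_Q(\pi,f)\bigr).$$

It is smooth. It is compatible with every isomorphism between the representations $\pi$, because each ingredient is.

It is also rapidly decreasing, continuously in $f$. In the $p$-adic case, if $f$ is bi-invariant under an open normal subgroup $K'$ of $K$, then $\Psi$ is bi-invariant under $K'\cap L$ and compactly supported. In the real case, use (P2) and Lemma 3.2.1. On the $K$-type $\delta$, the map $\mathrm{ev}_k$ has norm $O(\dim\delta)$, and its image involves only the $K\cap L$-types occurring in $\delta$. These have size $O(1+|\delta|)$, so rapid decrease is preserved.

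By (P2) for $L$, we have $\Psi(\pi)=\pi(\Phi_Lf)$ for a unique $\Phi_Lf\in\mathcal C(L)$. The same construction applies to $G\times G$ and the family (3.2). ∎

If we omit $\mathcal N_L$, the construction gives the usual descent $f_Q$:

$$\operatorname{tr}_QI_Q(\pi,f)=\pi(f_Q),\qquad f_Q(l)=\delta_Q(l)^{1/2}\int_K\int_Uf(k^{-1}luk)\,du\,d_Qk .\tag{3.3}$$

## 4. The local trace formula

### 4.1. The truncated kernel

**Lemma 4.1.1.** *There are $\varepsilon>0$ and a $W_0^G$-invariant function $\psi\in C_c^\infty(\mathfrak a_0)$ such that $\int_{\mathfrak a_G}\psi=1$ and, for every $L\in\mathcal L(M_0)$,*

$$\psi(X)=\psi(X_L)\quad\text{whenever }|X^L|<\varepsilon .\tag{4.1}$$

*Proof.* The convex hull of a regular Weyl orbit in $\mathfrak a_0^G$ is defined by inequalities $\varpi_Q\le1$. Here $Q$ runs over the maximal proper parabolic subgroups containing $M_0$, and $\varpi_Q\in(\mathfrak a_Q^G)^*$. The roots in $U_Q$ are positive on the face $\varpi_Q=1$. By compactness there is $c>0$ such that they are at least $c$ at all points of the hull where $\varpi_Q\ge1-c$.

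Put $\psi(X)=b(X_G)\prod_Q\eta(\varpi_Q(X))$. Here $b\in C_c^\infty(\mathfrak a_G)$ has integral $1$, and $\eta$ is smooth, equal to $1$ on $(-\infty,1-c]$ and to $0$ on $[1,\infty)$.

Suppose that $X\in\operatorname{supp}\psi$ and that $X^L$ is small. If the factor indexed by $Q$ is not constant near $X$, then no root in $U_Q$ is a root of $L$. So $L\subset Q$, and $\varpi_Q$ vanishes on $\mathfrak a_0^L$. Thus the derivatives of $\psi$ along $\mathfrak a_0^L$ vanish at $X$. ∎

For $t\ge1$ and $f\in\mathcal C(G\times G)$, put

$$\psi_t(X)=t^{-\dim\mathfrak a_G}\psi(X/t),\qquad u_t=\psi_t\circ H^+,\qquad K_t(f)=\int_Gu_t(x)\int_Gf(y,xyx^{-1})\,dy\,dx .$$

We shall show in two ways that $K_t(f)$ is a Laurent polynomial in $t$ up to $o(1)$, and compare the coefficients of $t^0$.

Regard polynomials on $i\mathfrak a_M^*$ as differential operators on $\mathfrak a_M$, with $\Lambda(Y)$ acting as $\partial_Y$. For a $(G,M)$-family $c$ of polynomials, define a function on $\mathfrak a_M$ by

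$$\psi_t[c]=c_P(\partial)\psi_t\quad\text{on }\overline{\mathfrak a_P^+}.$$

**Lemma 4.1.2.**

1. *The function $\psi_t[c]$ is well defined and smooth.*
2. *If $L\supset M$ and $|X^L|<\varepsilon t$, then $\psi_t[c](X)=\psi_t[c](X_L)$. The restriction of $\psi_t[c]$ to $\mathfrak a_L$ is the function attached to the $(G,L)$-family $(c_Q)$.*
3. *The integral $\int_{\mathfrak a_M}\psi_t[c]$ is a Laurent polynomial in $t$ with constant term $(-1)^dc_M$, where $d=\dim\mathfrak a_M^G$.*

*Proof.* Near a point of a facet $\mathfrak a_Q^+$, the function $\psi_t$ factors through $\mathfrak a_Q$. There $c_P(\partial)\psi_t=c_Q(\partial)\psi_t$ for all $P\subset Q$. This proves (1) and the second part of (2). The first part holds because, by (4.1), the derivatives of $\psi_t[c]$ along $\mathfrak a_M^L$ vanish where $|X^L|<\varepsilon t$.

If $c$ is homogeneous of degree $j$, the integral in (3) is $t^{d-j}\int\psi[c]$. So assume $j=d$. Let $\vartheta^P$ be the family equal to $\theta_P$ at $P$ and to $0$ elsewhere. We claim that

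$$\int\psi[\vartheta^P]=\int_{\mathfrak a_P^+}\theta_P(\partial)\psi=(-1)^d .\tag{4.2}$$

Take $\alpha\in\Delta_P$, and let $\mathfrak a_Q^+$ be the corresponding wall of the chamber. The function $\prod_{\alpha'\in\Delta_P\setminus\{\alpha\}}\partial_{\alpha'^\vee}\psi$ vanishes near the other walls. On $\mathfrak a_Q^+$, each $\alpha'^\vee$ may be replaced by its projection, and these projections form $\Delta_Q^\vee$. Stokes' formula therefore turns the integral into $-\int_{\mathfrak a_Q^+}\theta_Q(\partial)\psi$. Induction gives (4.2).

Put $q=\prod_P\theta_P$. Then $qc=\sum_P(qc_P/\theta_P)\,\vartheta^P$, with polynomial coefficients. By (1), $\psi[pc']=p(\partial)\psi[c']$ for any polynomial $p$ and any polynomial family $c'$. Taking Fourier transforms gives

$$\widehat{\psi[c]}(\Lambda)=\sum_P\frac{c_P(\Lambda)}{\theta_P(\Lambda)}\,\widehat{\psi[\vartheta^P]}(\Lambda).$$

Let $\Lambda\to0$ along a generic ray. The quotients are constant on the ray, and their sum is $c_M$. ∎

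Fix an integer $n>d_0+2\dim\mathfrak a_0$. For a smooth family $c$, write $c^{<n}$ for the family of its Taylor polynomials of degree less than $n$.

### 4.2. The geometric side

Consider the $(G,M)$-families

$$v_P(\Lambda,x)=e^{-\Lambda(H_P(x))},\qquad v_P(\Lambda,x_1,x_2)=v_{\bar P}(-\Lambda,x_1)\,v_P(\Lambda,x_2).$$

For $\gamma$ elliptic in $M$ and $G$-regular, the weighted orbital integrals on $G$ and on $G\times G$ are

$$J_M(\gamma,f)=|D(\gamma)|^{1/2}\int_{A_M\backslash G}f(x^{-1}\gamma x)\,v_M(x)\,dx,$$

$$J_M(\gamma,f)=|D(\gamma)|\iint_{(A_M\backslash G)^2}f(x_1^{-1}\gamma x_1,x_2^{-1}\gamma x_2)\,v_M(x_1,x_2)\,dx_1\,dx_2 .$$

By (E3) they are continuous in $f$, locally uniformly in $\gamma$. By density of $C_c^\infty$, they are continuous in $\gamma$. Put

$$J_{\rm geom}(f)=\sum_Me_M^G\int_{\Gamma_{\rm ell}(M)}J_M(\gamma,f)\,d\gamma .$$

By (2.1), this is a continuous form on $\mathcal C(G\times G)$.

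**Lemma 4.2.1.** *Let $v=(v_P(\cdot,x_1,x_2))$ and $s=s(x_1,x_2)$. There is a constant $C$ such that*

$$\int_{A_M}u_t(x_2^{-1}ax_1)\,da=\int_{\mathfrak a_M}\psi_t[v^{<n}]+O(s^C/t).$$

*Proof.* Both integrals are unchanged when $x_i$ is translated by $A_M$; on the right, the integrand changes by derivatives. So assume $\ell(x_i)\le2s$. If $s\ge\varepsilon_2t$ for a fixed $\varepsilon_2>0$, both integrals are bounded by a power of $s$, and there is nothing to prove. Assume $s<\varepsilon_2t$, where we choose first $\varepsilon_1$ and then $\varepsilon_2$ sufficiently small.

Let $X=H_M(a)\in\overline{\mathfrak a_P^+}$, and put $Y_P=H_{\bar P}(x_1)-H_P(x_2)$. Define $Q=LU\supset P$ by $\Delta_P^Q=\{\alpha:\alpha(X)\le\varepsilon_1t\}$. Write $x_1=\bar ul_1k_1$ and $x_2=ul_2k_2$ according to $\bar Q$ and $Q$. All the factors have $\ell\ll s$. We have

$$u^{-1}a\bar u=(u^{-1}\,a\bar ua^{-1}\,u)\cdot a\cdot(a^{-1}u^{-1}a).$$

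The two outer factors are within $O(e^{O(s)-\varepsilon_1t})$ of $1$, even after conjugation by the $l_i$. By (E1), it follows that

$$u_t(x_2^{-1}ax_1)=\psi_t(Z)+O(e^{-\varepsilon_1t/2}),$$

where $Z$ is the Cartan projection of $l_2^{-1}al_1$ in $L$. Now $Z_L=(X+Y_P)_L$, while $Z^L$ and $(X+Y_P)^L$ are $O(\varepsilon_1t+s)$. So (4.1) and Taylor's formula give

$$\psi_t(Z)=\psi_t(X+Y_P)=\psi_t[v^{<n}](X)+O\bigl(t^{-\dim\mathfrak a_G}(s/t)^n\bigr).$$

All these functions vanish unless $|X|\ll t$, so the errors integrate to $O(s^n/t)$. For $p$-adic $F$, the integral of $\psi_t[v^{<n}]$ over $A_M$ is a lattice sum. By Poisson summation and Lemma 4.1.2(1), it differs from the integral over $\mathfrak a_M$ by $O(s^nt^{-\infty})$. ∎

**Proposition 4.2.2.** *Up to $o(1)$, $K_t(f)$ is a Laurent polynomial with constant term $J_{\rm geom}(f)$.*

*Proof.* Apply Weyl's formula with $y=x_1^{-1}\gamma x_1$, and put $x=x_2^{-1}ax_1$. Then $K_t(f)$ equals

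$$\sum_Mn_M^G\int_{\Gamma_{\rm ell}(M)}|D(\gamma)|\iint f(x_1^{-1}\gamma x_1,x_2^{-1}\gamma x_2)\int_{A_M}u_t(x_2^{-1}ax_1)\,da\,dx_1\,dx_2\,d\gamma .$$

Conclude by Lemma 4.2.1, Lemma 4.1.2(3) and (2.1). ∎

### 4.3. Interlude: wave packets

Fix $\sigma\in\Pi_2(M)$. Choose a ball $\Omega$ about $0$ in $i\mathfrak a_M^*$ so small that, for $\lambda,\lambda'\in\Omega$ and $w\in W(M)$, the relation $w(\sigma_\lambda)\simeq\sigma_{\lambda'}$ forces $w\in W_\sigma$ and $w\lambda=\lambda'$.

A *section* is a smooth compactly supported function $g(\lambda)\in V(\sigma_\lambda)$ on $\Omega$, with finitely many $K\times K$-types. The group $W_\sigma$ acts on sections by $(wg)(w\lambda)=w(g(\lambda))$. The wave packet of $g$ centred at $X\in\mathfrak a_M$ is

$$\mathcal E_Xg=\int_\Omega e^{\lambda(X)}E(g(\lambda))\,d\lambda .$$

**Lemma 4.3.1.** *Wave packets lie in $L^2(G)$, and*

$$d(\sigma)\langle\mathcal E_Xg,\mathcal E_Xg'\rangle=\sum_{w\in W_\sigma}\int_\Omega e^{\lambda(X-wX)}\langle g(\lambda),(wg')(\lambda)\rangle\,d\lambda .$$

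*Proof.* Absorbing the exponentials in $g$ and $g'$, assume $X=0$. Averaging over $W_\sigma$ changes neither side, so assume that $g$ and $g'$ are invariant.

Suppose first that their supports avoid the zeros of $\mu$. Then $|W_\sigma|(d(\sigma)\mu)^{-1}\beta_P(g)$ extends to a family as in (P2), supported on the conjugates of $\sigma_\Omega$. By (2.2), it is the Fourier transform of $\mathcal E_0g$. The identity is now Plancherel's formula, since $\|\beta_P(A)\|^2=\mu\|A\|^2$.

In general, multiply $g$ and $g'$ by invariant cutoffs which vanish near those zeros and tend to $1$ boundedly almost everywhere. The packets converge pointwise, and they are Cauchy in $L^2$. ∎

The next estimate will be applied to Levi subgroups.

**Lemma 4.3.2.** *Let $L\supset M$, and let $h$ be a section for $L$. For $y\in M_0^+$ and $H=H^+(y)$, we have*

$$|\mathcal E^L_Xh(y)|\ll\Xi^L(y)\bigl(1+|X_L-H_L|+\max(0,|X^L|-|H^L|)\bigr)^{-\infty}.$$

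*Proof.* Take $P\in\mathcal P^L(M)$, and expand $\beta_P(h(\lambda))$ in a fixed basis of operators of rank one. The packet is then a finite sum of integrals

$$\int_{K\cap L}\hat b\bigl(X+H_P(ky^{-1})\bigr)\,\langle v(ky^{-1}),v'(k)\rangle\,dk ,$$

where $\hat b$ is a Schwartz function and $v,v'\in I^L_P(\sigma)$. Since $\sigma$ is tempered, the integral of $|\langle v(ky^{-1}),v'(k)\rangle|$ is $O(\Xi^L(y))$. By (E2), $H_P(ky^{-1})$ has projection $-H_L$ on $\mathfrak a_L$, and its other component has norm at most $|H^L|$. ∎

Let $g$ be a section, and let $X\in\mathfrak a_P^+$ with $P\in\mathcal P(M)$. Let $p(Y)$ be the Taylor polynomial of degree less than $n$ of $Y\mapsto\psi_t(X+Y)$ on $\mathfrak a_M$. Define a section $g^\sharp$, depending on $t$ and $X$, by

$$g^\sharp_P=p(\partial_\lambda)\,g_P,\qquad\text{where }p(\partial_\lambda)e^{\lambda(Y)}=p(Y)e^{\lambda(Y)} .$$

The derivatives are taken in the realization $V_P$ belonging to the chamber of $X$. As $t$ and $X$ vary, $g^\sharp$ stays in a bounded subset of a finite-dimensional space of sections.

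**Proposition 4.3.3.** *We have*

$$\int_{\mathfrak a_M}\|u_t\,\mathcal E_Xg-\mathcal E_Xg^\sharp\|_{L^2(G)}\,dX\longrightarrow0\qquad(t\to\infty).$$

*Proof.* Let $y\in M_0^+$, $H=H^+(y)$ and $\omega=t+|X|+|H|$. We prove that

$$|\psi_t(H)\,\mathcal E_Xg(y)-\mathcal E_Xg^\sharp(y)|\ll\delta_0(y)^{-1/2}\omega^{d_0-n}.\tag{4.3}$$

This suffices. Applied to the $K\times K$-translates of $g$ and combined with (E1), it bounds the $L^2$-norm by a multiple of $(t+|X|)^{d_0-n+\frac12\dim\mathfrak a_0}$.

*Choice of a parabolic subgroup.* Fix $C$ large and $\varepsilon'$ small. Among the numbers $r=\varepsilon'C^{-j}\omega$, $1\le j\le|\Delta_0|+1$, there is one such that no $\alpha(H)$, $\alpha\in\Delta_0$, lies in $(r,Cr]$. Define $Q=LU\supset P_0$ by $\Delta_0^Q=\{\alpha:\alpha(H)\le r\}$. Then

$$|H^L|\le C_0r,\qquad\alpha(H)>Cr\ \text{ for the roots in }U,\qquad\omega\ll r\le\varepsilon'\omega,$$

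where $C_0$ depends only on $G$.

Apply (2.4) to $g$ and $g^\sharp$. If $Q=G$ there is no error. Otherwise $|H|\gg\omega$, and the error is acceptable for (4.3). By (E1) for $L$, it remains to prove, for each $w$ in (2.4), that

$$|\psi_t(H)\,\mathcal E^L_{wX}h(y)-\mathcal E^L_{wX}h^\sharp(y)|\ll\Xi^L(y)\,\omega^{-n},\tag{4.4}$$

where $h=(wg)|_Q$ and $h^\sharp=(wg^\sharp)|_Q$. Since $\psi$ is Weyl invariant, we may transport $(M,\sigma,P,X,g)$ by $w$ and assume $w=1$.

*First case: $|X-H|>3C_0r$.* Then

$$|X_L-H_L|+|X^L|-|H^L|\ge|X-H|-2|H^L|\ge C_0r\gg\omega .$$

By Lemma 4.3.2, both terms in (4.4) are $O(\Xi^L(y)\,\omega^{-\infty})$.

*Second case: $|X-H|\le3C_0r$.* Since $C$ is large, the roots in $U$ are positive on $X$. Hence $P\subset Q$, and therefore $h^\sharp_{P\cap L}=p(\partial_\lambda)h_{P\cap L}$.

If neither $X$ nor $H$ lies in $\operatorname{supp}\psi_t$, both terms vanish. Otherwise, as $|X-H|\le\omega/2$, we have $\omega\le C_1t$ with $C_1$ independent of $\varepsilon'$. For small $\varepsilon'$ this gives $|H^L|,|X^L|<\varepsilon t$. By (4.1), $\psi_t(H)=\psi_t(H_L)$, and $p$ factors through $\mathfrak a_L$, where it is the Taylor polynomial of $\psi_t$ at $X_L$.

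Twisting by $\Lambda\in i\mathfrak a_L^*$ multiplies $E^L(\cdot)(y)$ by $e^{-\Lambda(H_L)}$. Integration by parts along $i\mathfrak a_L^*$ therefore gives the exact identity

$$\mathcal E^L_Xh^\sharp(y)=p(H_L-X_L)\,\mathcal E^L_Xh(y).$$

By Taylor's formula, the left side of (4.4) is $\ll t^{-n}|H_L-X_L|^n\,|\mathcal E_X^Lh(y)|$. By Lemma 4.3.2 this is $\ll t^{-n}\Xi^L(y)$, and $t\gg\omega$. ∎

### 4.4. The spectral side

Let $\mathcal S_L(\sigma,P)$ be the operator on $V_P(\sigma)$ attached to $L$ and to the $(G,M)$-family $\bigl(S_{P'|P}(\sigma)^{-1}S_{P'|P}(\sigma_\Lambda)\bigr)_{P'}$.

**Proposition 4.4.1.** *Let $f=f_1\otimes f_2$, where the $f_i$ are $K$-finite and have compactly supported Fourier transforms. Up to $o(1)$, $K_t(f)$ is a Laurent polynomial with constant term*

$$\sum_{M\subset L}e_L^G\,n_M^L\sum_{w\in W^L(M)_{\rm reg}}|\det(1-w|\mathfrak a_M^L)|^{-1}\int_{\Pi_2(M)^w}\operatorname{tr}\bigl(w^{-1}\mathcal S_L(\sigma,P)V_P(\sigma,f)\bigr)\,d\sigma .\tag{4.5}$$

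*In each term, $P\in\mathcal P(M)$ is arbitrary.*

*Proof.* Write $\pi=I_P(\sigma)$. By (2.2), $\int_G f(y,xyx^{-1})\,dy$ is the Plancherel integral of $\operatorname{tr}(\pi(f_2)\pi(x)\pi(\check f_1)\pi(x)^{-1})$. Let $A$ run over an orthonormal basis of $V_P(\sigma)$ adapted to the $K\times K$-types. Expand $\pi(x)$ in the orthonormal basis $AN_{P|\bar P}^{-1}$. Using (2.3) and $\kappa^2=\mu$, we get

$$\int_Gf(y,xyx^{-1})\,dy=\sum_Mn_M^G\int_{\Pi_2(M)}d(\sigma)\sum_AE(V(\sigma,f)A)(x)\,\overline{E(A)(x)}\,d\sigma .$$

Only finitely many $A$ contribute.

Take a partition of unity on $\Pi_2(M)$ subordinate to sets $\sigma_\Omega$ as in §4.3. For one of its members $\chi$, choose $\chi'\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\chi$. Define sections by

$$g_P(\lambda)=\chi(\lambda)V_P(\sigma_\lambda,f)A,\qquad g'_P(\lambda)=\chi'(\lambda)A .$$

By Parseval's identity on $i\mathfrak a_M^*$, the pair $(\chi,A)$ contributes to $K_t(f)$ the product of $n_M^G$ with

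$$d(\sigma)\int_{\mathfrak a_M}\langle u_t\,\mathcal E_Xg,\mathcal E_Xg'\rangle\,dX .$$

The norms $\|\mathcal E_Xg'\|$ are bounded, by Lemma 4.3.1. So Proposition 4.3.3 lets us replace $u_t\mathcal E_Xg$ by $\mathcal E_Xg^\sharp$, with error $o(1)$. Lemma 4.3.1 turns the result into

$$\sum_{w\in W_\sigma}\int_{\mathfrak a_M}\int_\Omega e^{\lambda(X-wX)}\,\psi_t[c(w,\lambda)^{<n}](X)\,d\lambda\,dX,\tag{4.6}$$

where

$$\begin{aligned}c_{P'}(w,\lambda)(\Lambda)&=\langle g_{P'}(\lambda+\Lambda),(wg')_{P'}(\lambda)\rangle\\&=\langle S_{P'|P}(\sigma_\lambda)^{-1}S_{P'|P}(\sigma_{\lambda+\Lambda})\,g_P(\lambda+\Lambda),(wg')_P(\lambda)\rangle .\end{aligned}$$

The second expression shows that $c(w,\lambda)$ is a $(G,M)$-family.

Fix $w$, and let $\mathfrak a_L$ be its fixed space. As a function of $\lambda$, the amplitude in (4.6) stays in a bounded subset of a finite-dimensional subspace of $C_c^\infty(\Omega)$. It vanishes unless $|X|\ll t$. Since $1-w$ is invertible on $\mathfrak a_M^L$, the inner integral is $O((1+|X^L|)^{-\infty})$. The same bound holds with $X_L$ in place of $X$ in the amplitude. By Lemma 4.1.2(2), that substitution therefore costs $O(t^{-\infty})$.

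Fourier inversion in $X^L$ now reduces the term indexed by $w$ to

$$|\det(1-w|\mathfrak a_M^L)|^{-1}\int_{\Omega\cap i\mathfrak a_L^*}\int_{\mathfrak a_L}\psi_t[c(w,\lambda)^{<n}](X)\,dX\,d\lambda .$$

By Lemma 4.1.2(3), the inner integral is a Laurent polynomial with constant term $(-1)^{\dim\mathfrak a_L^G}c_L(w,\lambda)$. By (3.1), for any $P$,

$$\sum_Ac_L(w,\lambda)=\chi(\lambda)\operatorname{tr}\bigl(w^{-1}\mathcal S_L(\sigma_\lambda,P)V_P(\sigma_\lambda,f)\bigr).$$

The fixed points of an element $w\in W(M)$ in $\sigma_\Omega$ are given by $\Omega\cap i\mathfrak a_L^*$ if $w\in W_\sigma$, and there are none otherwise. Summing over $\chi$ gives (4.5). ∎

### 4.5. The non-invariant identity

**Theorem 4.5.1.** *For all $f\in\mathcal C(G\times G)$,*

$$J_{\rm geom}(f)=\sum_{L\in\mathcal L(M_0)}e_L^G\,I^L_{\rm disc}(\Phi_Lf).$$

*Proof.* Both sides are continuous, and by (P2) the functions of Proposition 4.4.1 span a dense subspace. For those functions, $J_{\rm geom}(f)$ equals (4.5), by Proposition 4.2.2.

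In the term indexed by $L$, choose $P\subset Q\in\mathcal P(L)$. Then $V_P(\sigma)$ is induced from $V^L_{P\cap L}(\sigma)$, and so is the action of $w$. Decompose $V^L_{P\cap L}(\sigma)$ into irreducible representations $\pi_1\boxtimes\pi_2$ on which $w$ acts by scalars. By (P1),

$$S_{P'|P}(\sigma)=N_{\bar P'|\bar P}(\sigma^\vee)\otimes N_{P'|P}(\sigma)$$

for matching square roots. So on the representation induced from $\pi_1\boxtimes\pi_2$, the $(G,L)$-family defining $\mathcal S_L$ is (3.2), with base point $(\bar Q,Q)$. The trace in (4.5) is therefore $\operatorname{tr}(w^{-1}V^L(\sigma,\Phi_Lf))$. Replace $w$ by $w^{-1}$, and apply Lemma 2.4.2 to $L$. ∎

## 5. The invariant local trace formula

### 5.1. Splitting

For $M\subset M_1,M_2\subset L$, let $d_M^L(M_1,M_2)$ be the Jacobian of the map $\mathfrak a_M^{M_1}\oplus\mathfrak a_M^{M_2}\to\mathfrak a_M^L$, or $0$ if this map is not bijective. Fix a generic $\xi\in\mathfrak a_M$. When $d_M^G(L_1,L_2)\ne0$, define $Q_i\in\mathcal P(L_i)$ by the condition $\xi\in\mathfrak a_{Q_1}^+-\mathfrak a_{Q_2}^+$.

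**Lemma 5.1.1.** *Let $M_1,M_2\supset M$, and let $c^i$ be a $(G,M_i)$-family. Then*

$$\sum_{L\supset M_1,M_2}d_M^L(M_1,M_2)\,(c^1c^2)_L=\sum_{L_i\supset M_i}d_M^G(L_1,L_2)\,(c^1)_{M_1}^{Q_1}(c^2)_{M_2}^{Q_2}.$$

*Proof.* Work modulo $\mathfrak a_G$. Both sides vanish unless $\mathfrak a_{M_1}+\mathfrak a_{M_2}=\mathfrak a_M$. In that case the only term on the left has $\mathfrak a_L=\mathfrak a_{M_1}\cap\mathfrak a_{M_2}$.

The affine space $\{X_1-X_2=\xi\}\subset\mathfrak a_{M_1}\times\mathfrak a_{M_2}$ has direction $\mathfrak a_L$. It is tiled by its nonempty intersections $\Pi$ with the cones $\overline{\mathfrak a_{P_1}^+}\times\overline{\mathfrak a_{P_2}^+}$. Each $\Pi$ is a simple polyhedron, whose vertices correspond to the pairs $(Q_1,Q_2)$ above with $Q_i\supset P_i$. The inner normal cone at such a vertex is generated by the projections to $\mathfrak a_L$ of the coroots of $\Delta_{P_1}^{Q_1}$ and $\Delta_{P_2}^{Q_2}$.

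These normal cones subdivide the dual of the recession cone $\overline{\mathfrak a_{P_1}^+}\cap\overline{\mathfrak a_{P_2}^+}$ of $\Pi$. The Laplace transform is additive on cones, and is zero on cones containing a line [Ba, Chapter 8]. So for $\Lambda\in i\mathfrak a_L^*$,

$$\sum_{Q_i\supset P_i}\frac{d_M^G(L_1,L_2)}{d_M^L(M_1,M_2)}\,\theta_{P_1}^{Q_1}(\Lambda)^{-1}\theta_{P_2}^{Q_2}(\Lambda)^{-1}$$

equals $\theta_Q(\Lambda)^{-1}$ if the recession cone is a chamber $\overline{\mathfrak a_Q^+}$ of $\mathfrak a_L$, and equals $0$ otherwise. The quotient here is the Jacobian of $\mathfrak a_{M_1}^{L_1}\oplus\mathfrak a_{M_2}^{L_2}\to\mathfrak a_L^G$.

Since the $\Pi$ tile the affine space, each chamber of $\mathfrak a_L$ occurs for exactly one of them, and then $P_1,P_2\subset Q$. Multiply by $c^1_{P_1}(\Lambda)c^2_{P_2}(\Lambda)$, sum over $\Pi$, and let $\Lambda\to0$. ∎

Let $Q\in\mathcal P(L)$. Replacing $v_M$ by $v_M^Q$ in the weighted orbital integral on $G$ gives $J_M^L(\gamma,f_Q)$. To see this, write $x=luk$ and make the usual change of variables $u\mapsto y^{-1}u^{-1}yu$, where $y=l^{-1}\gamma l$.

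Likewise, replacing $\mathcal N_M$ by $\mathcal N_M^Q$ in $\phi_M(f)$ gives $\phi_M^L(f_Q)$. Indeed, with a base point inside $Q$ the operator is induced from $L$, and (3.3) applies.

Finally, the substitution $c_P(\Lambda)\mapsto c_{\bar P}(-\Lambda)$ changes $c_M^Q$ into $c_M^{\bar Q}$. For $f=f_1\otimes f_2$, Lemma 5.1.1 therefore gives

$$J_M(\gamma,f)=\sum_{L_1,L_2}d_M^G(L_1,L_2)\,J_M^{L_1}(\gamma,f_{1,\bar Q_1})\,J_M^{L_2}(\gamma,f_{2,Q_2}),\tag{5.1}$$

$$\sum_Ld_M^L(M_1,M_2)\,\phi_L(f)_{M_1\times M_2}=\sum_{L_i\supset M_i}d_M^G(L_1,L_2)\,\phi_{M_1}^{L_1}(f_{1,\bar Q_1})\otimes\phi_{M_2}^{L_2}(f_{2,Q_2}).\tag{5.2}$$

The subscript $M_1\times M_2$ denotes pullback under induction.

### 5.2. The main theorem

On $\mathcal C(G)$ and on $\mathcal C(G\times G)$, define continuous linear forms inductively by

$$I_M(\gamma,f)=J_M(\gamma,f)-\sum_{M\subset L\ne G}I_M^L(\gamma,\Phi_Lf).\tag{5.3}$$

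A form is *supported on characters* if it vanishes on every function whose tempered characters all vanish. We then allow its argument to be given by its characters alone.

**Theorem 5.2.1.** *Let $\gamma$ denote a $G$-regular elliptic element of $M$.*

1. *For all $f\in\mathcal C(G\times G)$, with absolute convergence,*
$$I_{\rm disc}(f)=\sum_{M\in\mathcal L(M_0)}\frac{|W_0^M|}{|W_0^G|}(-1)^{\dim\mathfrak a_M^G}\int_{\Gamma_{\rm ell}(M)}I_M(\gamma,f)\,d\gamma .$$
2. *One has*
$$I_M(\gamma,f_1\otimes f_2)=\sum_{M_1,M_2}d_M^G(M_1,M_2)\,I_M^{M_1}(\gamma,f_{1,M_1})\,I_M^{M_2}(\gamma,f_{2,M_2}).$$
3. *The forms $I_M(\gamma,\cdot)$ on $\mathcal C(G)$ and on $\mathcal C(G\times G)$ are supported on characters.*

*In particular these forms are invariant, and $\Phi_Lf$ may be replaced by $\phi_L(f)$ in (5.3). They are thus the distributions of [Li, §5.8].*

*Proof.* We argue by induction on $\dim\mathbf G$. Until (3) is proved, an argument $h_G$ or $\phi_G(h)$ of $I_M^G$ is to be read as the function $h$ itself.

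(1) Call the right side $I_{\rm geom}(f)$. It converges absolutely by (2.1), (5.3) and induction. Since $e_M^G=e_M^Le_L^G$, (5.3) gives

$$J_{\rm geom}(f)=\sum_Le_L^G\,I^L_{\rm geom}(\Phi_Lf).$$

Compare this with Theorem 4.5.1. The terms with $L\ne G$ agree by induction, so the terms with $L=G$ agree too.

(2) Apply $I_M^{M_1}(\gamma,\cdot)\otimes I_M^{M_2}(\gamma,\cdot)$ to (5.2), and sum over $M_1,M_2$. This is legitimate by induction when both $M_i$ are proper. If, say, $M_1=G$, both sides of (5.2) are $f_1\otimes f_{2,M}$ when $M_2=M$ and are zero otherwise, so (3) for $G$ is not needed.

By (5.3) and (5.1), the right side becomes $J_M(\gamma,f)$. On the left, note that $\phi_L(f)$ is a finite sum of pure tensors, by (5.2) with $M=M_1=M_2=L$. So, by induction, the term indexed by $L\ne G$ becomes $I_M^L(\gamma,\Phi_Lf)$. The term $L=G$ is the right side of (2), and by (5.3) it equals $I_M(\gamma,f)$.

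(3) Let $f_2\in\mathcal C(G)$ satisfy $f_{2,G}=0$. Then $f_{2,M_2}=0$ for all $M_2$. By induction, only the term $(M_1,M_2)=(M,G)$ survives in (2):

$$I_M(\gamma,f_1\otimes f_2)=I_M(\gamma,f_2)\,|D(\gamma)|^{1/2}\int_{A_M\backslash G}f_1(x^{-1}\gamma x)\,dx .$$

The number $I_M(\gamma,f_2)$ is continuous in $\gamma$. It is unchanged when $\gamma$ is conjugated by $M$, or $(M,\gamma)$ by $N_K(M_0)$. These properties follow inductively from (5.3), since $J_M$ has them and $\phi_{wL}(f_2)=w\phi_L(f_2)$. Hence

$$h(\gamma)=(-1)^{\dim\mathfrak a_M^G}|D(\gamma)|^{-1/2}I_M(\gamma,f_2)$$

defines a continuous class function on the regular set of $G$. Part (1) and Weyl's formula give

$$\int_Gf_1h=I_{\rm disc}(f_1\otimes f_2)=0$$

for every $f_1\in C_c^\infty(G_{\rm reg})$. So $h=0$, which proves (3) on $\mathcal C(G)$.

By (2) and continuity, the form on $\mathcal C(G\times G)$ is a finite sum of products $D_1\otimes D_2$ of continuous forms supported on characters. Suppose that all tempered characters of $f$ vanish, and put $f'(x)=D_2(f(x,\cdot))$. For tempered $\pi_1$, the number $\operatorname{tr}\pi_1(f')$ is the value of $D_2$ on the function $y\mapsto\operatorname{tr}\pi_1(f(\cdot,y))$. All tempered characters of that function vanish. Thus $f'_G=0$, and $(D_1\otimes D_2)(f)=D_1(f')=0$. ∎

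**Remark 5.2.2.** The statement in [Li] is the case where the kernel is $\mu_m$ and $f$ is genuine in the first variable and anti-genuine in the second. The maps $\Phi_L$ preserve this condition. Then $I_M(\gamma,f)$ depends only on the image of $\gamma$ in $\mathbf M(F)$.

Suppose that $\gamma$ is not good, so that $y^{-1}\gamma y=z\gamma$ for some $y\in M$ and some $z\ne1$ in $\mu_m$. The substitution $x_1\mapsto yx_1$ shows that $J_M(\gamma,f)=0$, and (5.3) gives $I_M(\gamma,f)=0$. The integrals in Theorem 5.2.1(1) are therefore taken over the good $G$-regular elliptic classes of $\mathbf M(F)$, as in Li's formula.

## References

- [Ar75] J. Arthur, *A theorem on the Schwartz space of a reductive Lie group*, Proc. Nat. Acad. Sci. USA 72 (1975).
- [Ar81] J. Arthur, *The trace formula in invariant form*, Ann. of Math. 114 (1981).
- [Ar88] J. Arthur, *The invariant trace formula I. Local theory*, J. Amer. Math. Soc. 1 (1988).
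- [Ar91] J. Arthur, *A local trace formula*, Publ. Math. IHÉS 73 (1991), 5–96.
- [Ar93] J. Arthur, *On elliptic tempered characters*, Acta Math. 171 (1993).
- [Ar94] J. Arthur, *On the Fourier transforms of weighted orbital integrals*, J. reine angew. Math. 452 (1994).
- [Ar98] J. Arthur, *Canonical normalization of weighted characters and a transfer conjecture*, C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998).
- [Ba] A. Barvinok, *Integer Points in Polyhedra*, European Mathematical Society, 2008.
- [BJ] D. Ban and C. Jantzen, *The Langlands quotient theorem for finite central extensions of p-adic groups*, Glasnik Mat. 48 (2013).
- [Br] M. Brion, *The structure of the polytope algebra*, Tôhoku Math. J. 49 (1997).
- [CHH] M. Cowling, U. Haagerup and R. Howe, *Almost $L^2$ matrix coefficients*, J. reine angew. Math. 387 (1988).
- [Cl] L. Clozel, *Invariant harmonic analysis on the Schwartz space of a reductive p-adic group*, in Progr. Math. 101, Birkhäuser, 1991.
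- [FS] W. Fulton and B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).
- [HC66] Harish-Chandra, *Discrete series for semisimple Lie groups II*, Acta Math. 116 (1966).
- [HC] Harish-Chandra, *Harmonic analysis on real reductive groups*. I, J. Funct. Anal. 19 (1975); II, Invent. Math. 36 (1976); III, Ann. of Math. 104 (1976).
- [He] V. Heiermann, *On some results of Harish-Chandra for representations of p-adic groups, extended to their central extensions*, arXiv:2506.21334.
- [KS] E. Kaplan and D. Szpruch, *A note on the representation theory of central extensions of reductive p-adic groups*, Comm. Algebra 51 (2023).
- [Li] W.-W. Li, *La formule des traces pour les revêtements de groupes réductifs connexes. II. Analyse harmonique locale*, Ann. Sci. Éc. Norm. Supér. 45 (2012); arXiv:1107.1865.
- [Sa] Y. Sakellaridis, *The Selberg trace formula revisited*, arXiv:1710.01866.
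- [SV] Y. Sakellaridis and A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).
- [Wa03] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003).
- [Wa12] J.-L. Waldspurger, *La formule des traces locale tordue*, arXiv:1205.1100.
- [Wal] N. Wallach, *Real Reductive Groups I*, Academic Press, 1988.
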